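\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\Leb}{\mathcal L^d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\case}[2]{\par\smallskip\noindent\underline{\it Case~#1.}\ \emph{#2}\par\noindent}

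\title[Semipolar sets and monotone kernels]{Polarity of semipolar sets\\ for jump processes with monotone kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve Getoor's problem for real L\'evy processes with a unimodal L\'evy measure: semipolar sets are polar, unless the process has finite variation and non-zero drift. The same holds in any dimension if the resolvent has a density and the real part of the exponent is almost increasing. The proof extends to jump processes with measurable coefficients. We also show that the property cannot be tested on one-dimensional projections.
\end{abstract}

\maketitle

\section{Introduction}

A large part of classical potential theory carries over to a Markov process as soon as it satisfies Hunt's hypothesis
\begin{equation}\tag{H}
\text{every semipolar set is polar}
\end{equation}
(the definitions are recalled in Section~\ref{sec:prelim}). Under duality assumptions, (H) is equivalent to the bounded maximum principle and to the regularity of bounded potentials~\cite[Chapter~VI]{BG}. The simplest process for which it fails is the uniform motion on the line. Some sixty years ago Getoor asked which L\'evy processes satisfy (H), and he conjectured that essentially all of them do, apart from those which resemble a uniform motion; see~\cite[p.~70]{B} and the survey~\cite{HSsurvey}.

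Most of the positive results control the imaginary part of the exponent $\psi$ by means of $A=1+\re\psi$. For processes with suitable densities, Kanda~\cite{Ka} and Forst~\cite{Fo} proved (H) when $|\im\psi|\leq CA$, and Rao~\cite{R} allowed $|\im\psi|\leq Af(A)$, with $f$ increasing and $\int^\infty (tf(t))^{-1}dt=\infty$. Refinements can be found in~\cite{HSZ,HS16}. The hypothesis is also known when the Gaussian part is non-degenerate~\cite{HS12}, for some classes of subordinators, such as the special ones without drift~\cite{HSZ}, on the line when $\re\psi\geq c|\xi|/\log|\xi|$ at infinity~\cite{HS18}, and when a positive Green function satisfies a triangle inequality~\cite{HN}. For processes with variable coefficients the main tool is again a sector condition~\cite{Si,Fi01}. In the opposite direction, Sun~\cite{Sun1} has just disproved the general conjecture: (H) can fail for a subordinator without drift, and for a pure jump process with a smooth positive L\'evy density (see also~\cite{Sun2}). Hence an assumption on the shape of the jumps is needed, and smoothness is not the right one. As far as we know, Getoor's problem was open even for subordinators with a decreasing L\'evy density, and for self-decomposable processes on the line.

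We show that monotonicity restores the conjectured dichotomy, with no condition on $\im\psi$ and no scaling assumption. The idea comes from a paper of Carazzato, Fusco and Pratelli~\cite{CFP} on a different subject. They prove that a bounded function $f$ on the line is continuous wherever $g*f$ is constant, for singular kernels $g$ such that $g''$ is positive and decreasing near $0$. They mollify $f$ and select two nearby points at which its values differ. The monotonicity of the kernel then forces one of the two points to carry a contribution of the size of the oscillation times the tail of $g''$, and for a well chosen couple nothing can balance it. In our setting $g''$ becomes the jump kernel, $f$ becomes a hitting probability, and the two points are the positions just before and just after the visit to a semipolar set. Their argument is pointwise, and it requires the tail to grow by a fixed factor at each dyadic scale. Ours is quadratic and it runs along the trajectories. It only needs a certain series to diverge, and for an infinite L\'evy measure this turns out to be automatic outside Getoor's exceptional case.

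\subsection{Setting}
A L\'evy process $X$ in $\R^d$ is described by $\E^0e^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=-ib\cdot\xi+\frac12\,\xi\cdot Q\xi+\int\big(1-e^{i\xi\cdot z}+i\xi\cdot z\,\one_{\{|z|\leq1\}}\big)\,\nu(dz)\,.
\]
It has finite variation if $Q=0$ and $\int_{|z|\leq1}|z|\,d\nu<\infty$, and in this case its \emph{drift} is $b-\int_{|z|\leq1}z\,d\nu$. We call $X$ \emph{exceptional} if it has finite variation and non-zero drift. If $d=1$, we say that $\nu$ is \emph{unimodal} if it has a density which is non-decreasing in $(-\infty,0)$ and non-increasing in $(0,\infty)$. In general, we use the following weak form of monotonicity:
\begin{itemize}
\item[(M)] there is $\Lambda>0$ such that $\re\psi(\zeta)\leq\Lambda\big(1+\re\psi(\xi)\big)$ whenever $|\zeta|\leq|\xi|$.
\end{itemize}

\begin{remark}\label{rem:M}
If $\Omega\subseteq\R^d$ is open, bounded and non-empty, then
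\begin{equation}\label{eq:cos}
\frac1{|a\Omega|}\int_{a\Omega}(1-\cos\xi\cdot z)\,dz\asymp\min\{1,a^2|\xi|^2\}\qquad\forall\,a>0,\ \xi\in\R^d\,.
\end{equation}
Indeed, for $a=1$ the left hand side is continuous, positive for $\xi\neq0$, of order $|\xi|^2$ near $0$, and it tends to $1$ at infinity. By the layer cake formula, (M) holds when $d=1$ and $\nu$ is unimodal, hence for all real self-decomposable processes. For the same reason it holds when $Q=0$ and $\nu$ is comparable, near the origin, to a finite sum of measures $\kappa(|z|)\one_\cC(z)\,dz$, with $\kappa$ non-increasing and $\cC$ an open cone.
\end{remark}

\begin{mainthm}[Getoor's dichotomy]\label{thmA}
Let $X$ be a L\'evy process in $\R^d$ satisfying \emph{(M)}. Then every semipolar set is essentially polar if and only if $X$ is not exceptional. If $X$ has a resolvent density, or if $d=1$ and $\nu$ is unimodal, then \emph{(H)} holds if and only if $X$ is not exceptional.
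\end{mainthm}

These processes can be very far from the conditions of Kanda, Forst and Rao. Adding jumps uniformly distributed in $(0,a)$ at rate $2v/a$ preserves unimodality, and as $a\to0$ it changes $\psi$ by $-iv\xi+o(1)$, locally uniformly. Iterating, one obtains subordinators without drift and with a decreasing L\'evy density which violate any prescribed bound $|\im\psi|\leq F(\re\psi)$, $F$ increasing.

Our argument does not need translation invariance. By a \emph{jump process} we mean a Hunt process in $\R^d$, with infinite lifetime and Borel transition function, such that $f(X_t)-\int_0^tLf(X_s)\,ds$ is a $\PP^x$-martingale for all $x\in\R^d$ and $f\in C^2_b(\R^d)$. Here
\[
Lf(x)=b(x)\cdot\nabla f(x)+\int\big(f(x+z)-f(x)-z\cdot\nabla f(x)\one_{\{|z|\leq1\}}\big)\,N(x,dz)\,,
\]
and $b$ and $N$ are merely Borel in $x$. For $0<r\leq1$ we consider Pruitt's function~\cite{P}
\[
H(x,r)=1+\int\min\Big\{1,\frac{|z|^2}{r^2}\Big\}\,N(x,dz)+\frac1r\,\bigg|b(x)-\int_{r<|z|\leq1}z\,N(x,dz)\bigg|\,,
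\]
and we always assume that $H(\cdot,1)$ is bounded. L\'evy processes with $Q=0$ are jump processes. We set
\[
r_j=2^{-j}\,,\qquad A_j=\{r_{j+1}<|z|\leq r_j\}\,,\qquad w_j(x)=N(x,A_j)\,,
\]
and we introduce two hypotheses:
\begin{itemize}
\item[(K)] $N(x,dz)=k(x,z)\,dz$, and there are $\Lambda\geq1$ and a non-empty open convex cone $\cC$, possibly $\R^d$, such that $k(x,\cdot)=0$ in $B_1\setminus\cC$ and
\[
k(x,z)\leq\Lambda\,k(x,z')\qquad\text{if } z,z'\in\cC\cap B_1\text{ and }0<|z'|\leq2|z|\,;
\]
\item[(S)] $\displaystyle\sum_{j\geq1}\ \inf_{x\in\R^d}\frac{w_j(x)}{H(x,r_j)}=\infty$.
\end{itemize}
Condition (K) says that inside the cone each $k(x,\cdot)$ is comparable to a radially decreasing and doubling profile, which may depend on $x$.

\begin{mainthm}[Measurable coefficients]\label{thmB}
A jump process satisfying \emph{(K)} and \emph{(S)} satisfies \emph{(H)}. Moreover, \emph{(S)} holds in each of the following situations.
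\begin{enumerate}
\item[(i)] There is an infinite L\'evy measure $\nu$ with $N(x,\cdot)\asymp\nu$ in $\{|z|\leq1\}$, uniformly in $x$, and either $\int_{|z|\leq1}|z|\,d\nu=\infty$, or this integral is finite and $b(x)=\int_{|z|\leq1}z\,N(x,dz)$ for all $x$.
\item[(ii)] $b=0$ and $k(x,z)=k(x,-z)\asymp|z|^{-d-\alpha(x)}$ for $|z|\leq1$, where $\alpha$ is any Borel function with values in a compact subset of $(0,2)$.
\end{enumerate}
\end{mainthm}

No dual process, reference measure or sector condition is assumed. By Theorem~\ref{thmA}, the condition on the drift in (i) cannot be removed.

Finally, Hu and Sun proved that (H) passes to projections~\cite[Section~3]{HS18}, and they asked about converse statements~\cite[Section~3.2]{HSsurvey}. A sum $X^1+X^2$ which fails (H) does not decide whether it is enough to test all the projections, being itself a projection of $(X^1,X^2)$. Theorem~\ref{thmA} allows us to give a negative answer.

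\begin{mainthm}[Projections]\label{thmC}
There is a self-decomposable L\'evy process $X$ in $\R^2$, not exceptional and with transition densities, which fails \emph{(H)}, although $e\cdot X$ satisfies \emph{(H)} for every unit vector $e$.
\end{mainthm}

In particular, for $d\geq2$ one cannot replace (M) by the monotonicity of $\nu$ along rays. We do not characterize (H) among all L\'evy processes.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation and lists the known facts that we use. In Section~\ref{sec:compare} we compare the two sides of a discontinuity of an excessive function along a path, and we show that it cannot occur if there are suitable ``good scales''. These scales are found in Section~\ref{sec:scales}, which is where monotonicity is used. Section~\ref{sec:proofs} contains the proofs of the three theorems.

\subsection{Preliminary results}\label{sec:prelim}
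We write $\Leb$ or $|\cdot|$ for the Lebesgue measure, and $\PP^\mu=\int\PP^x\,d\mu(x)$. For a nearly Borel set $B$ we put
\[
T_B=\inf\{t>0:\,X_t\in B\}\,,\qquad h_B(x)=\E^xe^{-T_B}\,.
\]

\begin{defin}
A nearly Borel set $B$ is \emph{polar} if $h_B\equiv0$, \emph{essentially polar} if $h_B=0$ a.e., and \emph{thin} if $\PP^x(T_B=0)=0$ for every $x$. The same names are given to its subsets. A set is \emph{semipolar} if it is a countable union of thin sets.
\end{defin}

The following facts hold for Hunt processes.
\begin{itemize}
\item[(P1)] If $u$ is bounded and $1$-excessive, then it is nearly Borel, $u(X_t)$ is a.s.\ c\`adl\`ag, and $e^{-t}u(X_t)$ is a supermartingale~\cite[II.2.12]{BG}. The function $h_B$ is $1$-excessive. It is Borel when $B$ is compact, as one sees by approximating $B$ with open sets.
\item[(P2)] If $\mu$ is $\sigma$-finite and $\PP^\mu(T_B<\infty)>0$, then the same is true for a compact subset of $B$~\cite[I.10.19]{BG}.
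\item[(P3)] A semipolar set is a.s.\ visited at most countably many times~\cite[II.3.4]{BG}. For a L\'evy process it is then Lebesgue negligible, by Fubini's theorem.
\end{itemize}
For L\'evy processes we also need the following.
\begin{itemize}
\item[(P4)] If there is a resolvent density, essentially polar sets are polar~\cite{Ha}. If $\nu$ is infinite and absolutely continuous, there are transition densities~\cite[Theorem~27.7]{Sa}.
\item[(P5)] If $X$ has finite variation, $X_t/t$ tends $\PP^0$-a.s.\ to the drift as $t\to0$~\cite[Theorem~43.20]{Sa}.
\item[(P6)] If $Q$ is non-degenerate, then (H) holds~\cite{HS12}.
\end{itemize}
A jump process is a semimartingale whose jumps have compensator $N(X_t,dz)\,dt$, see~\cite[II.2.42]{JS}. For $f\in C^2_b$, the martingale part of $f(X_t)$ has predictable quadratic variation $\int_0^t\Gamma_f(X_s)\,ds$, where for any bounded Borel function $f$ we write
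\[
\Gamma_f(x)=\int\big(f(x+z)-f(x)\big)^2\,N(x,dz)\,.
\]

\section{Continuity along the paths and selection of good scales}

Throughout this section $X$ is a jump process. We fix a smooth function $\rho\geq0$ with integral $1$ and compact support in $\{1/2<|z|<1\}$. When (K) is assumed, we also take its support inside $\cC$. For a Borel function $u:\R^d\to[0,1]$ we set
\[
u_r(x)=\int u(x+rz)\rho(z)\,dz\,.
\]
Moving the truncation in $L$ from $1$ to $r$ and using Taylor's formula, we see that
\begin{equation}\label{eq:Lf}
|Lf|+\Gamma_f\leq C\,H(\cdot,r)\qquad\text{if}\quad|f|+r|\nabla f|+r^2|D^2f|\leq C_0\,,
\end{equation}
with $C=C(C_0,d)$. This applies to $f=u_r$, with a constant which does not depend on $r$.

\subsection{Comparison lemmas}\label{sec:compare}
The first lemma is a standard energy bound. It plays the role which the Euler--Lagrange equation has in~\cite{CFP}.

\begin{lemma}\label{lem:energy}
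If $u:\R^d\to[0,1]$ is Borel and $1$-excessive, then $\E^x\int_0^s\Gamma_u(X_t)\,dt\leq e^{2s}$ for all $x$ and $s$.
\end{lemma}
\begin{proof}
Let $U_t=u(X_t)$. The process $Y_t=1-e^{-t}U_t$ is a submartingale with values in $[0,1]$, so $\E^x(Y_{t'}-Y_t)^2\leq\E^xY_{t'}^2-\E^xY_t^2$ for $t<t'$. Summing over finer and finer partitions and using Fatou's lemma, we get $\E^x\sum_{t\leq s}(\Delta Y_t)^2\leq1$. Hence, by the compensation formula,
\[
\E^x\int_0^s\!\!\int\big(u(X_{t-}+z)-U_{t-}\big)^2N(X_t,dz)\,dt\leq\E^x\sum_{t\leq s}(\Delta U_t)^2\leq e^{2s}\,.
\]
It remains to observe that $X_{t-}=X_t$ and $U_{t-}=u(X_t)$ for all but countably many $t$.
\end{proof}

\begin{defin}\label{def:good}
Let $u:\R^d\to[0,1]$ be Borel, let $\mu$ be a $\sigma$-finite measure and let $s>0$. A sequence of radii $r\to0$ is \emph{good} for $(u,\mu,s)$ if, along it,
\begin{equation}\label{eq:goodA}
\lim_r\ \E^\mu\int_0^sH(X_t,r)\,(u_r-u)^2(X_t)\,dt=0
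\end{equation}
and, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:goodB}
\lim_{\eta\to0}\ \limsup_r\ \E^\mu\int_0^s\!\!\int_{\theta r<|z|\leq\eta}(u_r-u)^2(X_t+z)\,N(X_t,dz)\,dt=0\,.
\end{equation}
\end{defin}

Suppose that $u(X_t)$ jumps at a time when $X$ does not. Then the average $u_r$ is far from $u$ on at least one side of that time. Condition~\eqref{eq:goodA} leaves too little time for $u_r(X_t)$ to create or to absorb this gap, and~\eqref{eq:goodB} prevents a long jump from creating it. The next lemma makes this precise.

\begin{lemma}\label{lem:twosides}
Let $u:\R^d\to[0,1]$ be Borel and $1$-excessive, and assume that there is a good sequence for $(u,\mu,s)$. Then, for $\PP^\mu$-a.e.\ path, $t\mapsto u(X_t)$ is continuous at every $T\in(0,s)$ at which $X$ is continuous.
\end{lemma}
\begin{proof}
Fix $\delta>0$, and take $\theta\in(0,1)$ with $\theta\|\nabla\rho\|_1\leq\delta$, so that
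\begin{equation}\label{eq:small}
|u_r(x+z)-u_r(x)|\leq\delta\qquad\text{if }|z|\leq\theta r\,.
\end{equation}
For $r$ in the good sequence we define
\[
U_t=u(X_t)\,,\quad V_t=u_r(X_t)\,,\quad D=V-U\,,\quad\cI=\{t>0:\,|D_{t-}|>\delta\}\,,\quad Z_t=\int_0^t\one_\cI\,dV\,.
\]
The set $\cI$ is predictable. We first collect three properties of almost every path. If $\mu$ is infinite, the martingale estimates are understood conditionally on $X_0$.

Since $D_{t-}=(u_r-u)(X_t)$ for a.e.\ $t$, \eqref{eq:goodA} gives $\E^\mu\int_0^s\one_\cI\,H(X_t,r)\,dt\to0$. By~\eqref{eq:Lf} and Doob's inequality, the drift and the martingale part of $Z$ tend to $0$ uniformly in $[0,s]$, in $L^1(\PP^\mu)$ and in $L^2(\PP^\mu)$ respectively. Since also $H\geq1$, up to a subsequence we have
\begin{equation}\label{eq:prop1}
\sup_{t\leq s}|Z_t|\to0\,,\qquad|\cI\cap[0,s]|\to0\,,\qquad\PP^\mu\text{-a.e.}
\end{equation}

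Next, call a time $t\leq s$ \emph{$(\eta,r)$-bad} if $\theta r<|\Delta X_t|\leq\eta$ and $|D_t|>\delta$. The expected number of bad times is at most $\delta^{-2}$ times the expectation in~\eqref{eq:goodB}. By Fatou's lemma, the measure of the set of paths having an $(\eta,r)$-bad time for all but finitely many $r$ tends to $0$ with $\eta$. Thus, for a.e.\ path,
\begin{equation}\label{eq:prop2}
\text{there is $\eta>0$ such that, for infinitely many $r$, no time is $(\eta,r)$-bad.}
\end{equation}

Finally, for a rational $q>0$ let $\tau_q=\inf\{t>q:\,t\notin\cI\}$. The predictable process $\one_{(q,\tau_q]\setminus\cI}$ vanishes for a.e.\ $t$, and the drift and the predictable quadratic variation of $V$ are absolutely continuous. So the integral of this process with respect to $V$ is zero, that is, $V-Z$ is constant in $[q,\tau_q]$. By right continuity, for a.e.\ path and all $r$ in the sequence,
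\begin{equation}\label{eq:prop3}
V-Z\text{ is constant in }[t_1,t_2]\text{ whenever }(t_1,t_2)\subseteq\cI\,.
\end{equation}

Fix a path with these properties, $\eta$ as in~\eqref{eq:prop2}, and a continuity time $T\in(0,s)$ of $X$. Choose $\eps>0$ such that $[T-\eps,T+\eps]\subseteq(0,s)$, no jump of $X$ in this interval exceeds $\eta$, and $U$ oscillates by at most $\delta$ in each of $[T-\eps,T)$ and $[T,T+\eps]$. Then choose $r$ such that no time is $(\eta,r)$-bad, $\sup_{t\leq s}|Z_t|\leq\delta/2$ and $|\cI\cap[0,s]|<\eps$. Notice that $V$ is continuous at $T$.

We claim that $|D_{T-}|\leq5\delta$. Let $\sigma=\sup\{t\leq T:\,t\notin\cI\}$. Then $\sigma>T-\eps$, and $|D_{\sigma-}|\leq\delta$ by left continuity, so we can assume that $\sigma<T$. If $|\Delta X_\sigma|>\theta r$, then $|D_\sigma|\leq\delta$ because $\sigma$ is not bad. Otherwise $|\Delta V_\sigma|\leq\delta$ by~\eqref{eq:small}, and $|\Delta U_\sigma|\leq\delta$. In both cases $|D_\sigma|\leq3\delta$. Since $|V_T-V_\sigma|\leq\delta$ by~\eqref{eq:prop3}, and $|U_{T-}-U_\sigma|\leq\delta$, the claim follows.

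On the other side of $T$, let $\sigma'=\inf\{t>T:\,t\notin\cI\}$, which is smaller than $T+\eps$. Either $\sigma'>T$ and $|D_{\sigma'-}|\leq\delta$, or $\sigma'$ is a limit from the right of times outside $\cI$, and then $|D_{\sigma'}|\leq\delta$. Both $U$ and $V$ oscillate by at most $\delta$ in $[T,\sigma']$, so that $|D_T|\leq3\delta$.

Therefore $|\Delta U_T|=|\Delta D_T|\leq8\delta$. We conclude by letting $\delta\to0$ along a sequence.
\end{proof}

\subsection{Selection of good scales}\label{sec:scales}
We will find good scales by comparing a convergent series with a divergent one, a device which in this subject goes back to Rao~\cite{R}. The divergent series is provided by the next lemma, where $w_j=\nu(A_j)$ and $H_j=H(x,r_j)$ do not depend on $x$. It is a Levinson-type statement: if the series converges, then $H_j$ grows like $4^j$, $2^j$ or $1$, and these rates correspond to a Gaussian part, a drift and a finite L\'evy measure.

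\begin{lemma}\label{lem:series}
Let $X$ be a L\'evy process which is not exceptional, with $Q=0$ and $\nu$ infinite. Then $\sum_jw_j/H_j=\infty$.
\end{lemma}
\begin{proof}
We have $H_j=m_j+\beta_j+q_j$, where
\[
m_j=1+\nu(\{|z|>r_j\})\,,\qquad\beta_j=2^j\bigg|b-\int_{r_j<|z|\leq1}z\,d\nu\bigg|\,,\qquad q_j=4^j\int_{|z|\leq r_j}|z|^2\,d\nu\,.
\]
These quantities satisfy
\[
m_{j+1}=m_j+w_j\,,\qquad\beta_{j+1}\leq2\beta_j+2w_j\,,\qquad q_{j+1}\leq4q_j\,.
\]
Assume by contradiction that $\eps_j=w_j/H_j$ is summable. Since $H_{j+1}\leq4(1+\eps_j)H_j$, we have $H_i\leq C4^{i-j}H_j$ for $i\geq j$. Hence
\[
q_j\leq\sum_{i\geq j}4^{j-i}w_i\leq CH_j\sum_{i\geq j}\eps_i=o(H_j)\,,
\]
and $H_j\leq2G_j$ for large $j$, where $G_j=m_j+\beta_j$. For such $j$ we get $G_{j+1}\leq2(1+3\eps_j)G_j$, and then $G_i\leq C2^{i-j}G_j$ for $i\geq j$. In particular $2^{-i}w_i\leq C\eps_i$ is summable, so $X$ has finite variation. Since $X$ is not exceptional its drift vanishes, and then
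\[
\beta_j=2^j\bigg|\int_{|z|\leq r_j}z\,d\nu\bigg|\leq\sum_{i\geq j}2^{j-i}w_i\leq CG_j\sum_{i\geq j}\eps_i=o(G_j)\,.
\]
Thus $H_j\leq4m_j$ and $m_{j+1}\leq(1+4\eps_j)m_j$ for large $j$. So $m_j$ is bounded, which is impossible because $\nu$ is infinite.
\end{proof}

\begin{lemma}\label{lem:goodLevy}
Let $X$ be as in Lemma~\ref{lem:series}, and assume \emph{(M)}. If $u:\R^d\to[0,1]$ is Borel, integrable and $1$-excessive, then there is a sequence which is good for $(u,\Leb,s)$ for every $s>0$.
\end{lemma}
\begin{proof}
Let $P_t$ be the semigroup of $X$. The function $u-e^{-t}P_tu$ is non-negative, and its integral is $(1-e^{-t})\|u\|_1$. Since $u\leq1$, Plancherel's theorem gives
\[
\int\big(1-e^{-t}\re e^{-t\psi}\big)\,|\hat u|^2\,d\xi=\int u\,(u-e^{-t}P_tu)\,dx\leq t\|u\|_1\,.
\]
Dividing by $t$ and using Fatou's lemma, we find $\int(1+\re\psi)|\hat u|^2\,d\xi<\infty$. By~\eqref{eq:cos} with $\Omega=B_1$ and by (M), for $\xi\neq0$ we have
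\[
\sum_jw_j\min\{1,r_j^2|\xi|^2\}\leq4\int\min\{1,|z|^2|\xi|^2\}\,d\nu\leq\frac C{|B_{|\xi|}|}\int_{B_{|\xi|}}\re\psi\leq C\big(1+\re\psi(\xi)\big)\,.
\]
Moreover, $\|u_r-u\|_2^2\leq C\int\min\{1,r^2|\xi|^2\}|\hat u|^2\,d\xi$. Therefore $\sum_jw_j\|u_{r_j}-u\|_2^2<\infty$, and by Lemma~\ref{lem:series} there is a subsequence along which $H_j\|u_{r_j}-u\|_2^2\to0$. Since $\Leb$ is invariant, the expectation in~\eqref{eq:goodA} equals $sH_j\|u_{r_j}-u\|_2^2$. The one in~\eqref{eq:goodB} is at most $\theta^{-2}$ times this quantity, because $\nu(\{|z|>\theta r_j\})\leq\theta^{-2}H_j$.
\end{proof}

With variable coefficients, pointwise estimates take the place of the Fourier transform.

\begin{lemma}\label{lem:goodK}
Assume \emph{(K)} and \emph{(S)}. If $u:\R^d\to[0,1]$ is Borel and $\E^x\int_0^s\Gamma_u(X_t)\,dt<\infty$, then there is a good sequence for $(u,\delta_x,s)$.
\end{lemma}
\begin{proof}
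By (K), $k(y,z)\geq c\,r_j^{-d}w_j(y)$ for $z\in\cC\cap A_j$, and this set contains the support of $\rho(\cdot/r_j)$. By Jensen's inequality,
\[
\sum_{j\geq1}w_j(y)\,(u_{r_j}-u)^2(y)\leq C\sum_{j\geq1}\int_{A_j}\big(u(y+z)-u(y)\big)^2k(y,z)\,dz\leq C\,\Gamma_u(y)\,.
\]
Calling $\eps_j$ the terms of the series in (S), we deduce that
\[
\sum_j\eps_j\,\E^x\int_0^sH(X_t,r_j)\,(u_{r_j}-u)^2(X_t)\,dt<\infty\,.
\]
Hence~\eqref{eq:goodA} holds along a subsequence.

To get~\eqref{eq:goodB}, let $r\leq\eta<1/2$, let $z\in\cC$ with $\theta r<|z|\leq\eta$, and let $\zeta$ be in the support of $\rho$. Then $z+r\zeta\in\cC\cap B_{2\eta}$ and $|z+r\zeta|\leq(1+1/\theta)|z|$. Applying (K) a number of times which depends only on $\theta$, we find $k(y,z)\leq C_\theta\,k(y,z+r\zeta)$, provided $z+r\zeta\neq0$. By Jensen's inequality and a change of variable,
\[
\int_{\theta r<|z|\leq\eta}\big(u_r(y+z)-u(y)\big)^2k(y,z)\,dz\leq C_\theta\int_{B_{2\eta}}\big(u(y+z)-u(y)\big)^2k(y,z)\,dz\,.
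\]
By the triangle inequality, the same bound holds with $(u_r-u)^2(y+z)$ on the left, up to increasing $C_\theta$. The right hand side does not depend on $r$, it is at most $C_\theta\Gamma_u(y)$, and it tends to $0$ with $\eta$ whenever $\Gamma_u(y)<\infty$. So~\eqref{eq:goodB} follows by dominated convergence.
\end{proof}

\section{Proof of Theorems~\ref{thmA}, \ref{thmB} and~\ref{thmC}}\label{sec:proofs}

We need two more lemmas. The first one is the classical link between (H) and the regularity of excessive functions, in the form which suits us.

\begin{lemma}\label{lem:reduction}
Let $X$ be a jump process, and assume that a semipolar set is hit with positive $\PP^\mu$-measure, for some $\sigma$-finite $\mu$. Then there are a compact set $K$ and $p<1$ such that
\begin{equation}\label{eq:K}
h_K\leq p\ \text{ in }K\,,\qquad\PP^\mu(T_K<\infty)>0\,.
\end{equation}
Moreover, let $x\notin K$. Then, $\PP^x$-a.s., if $T_K$ is finite and $X$ is continuous at $T_K$, the function $t\mapsto h_K(X_t)$ is discontinuous at $T_K$.
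\end{lemma}
\begin{proof}
Some nearly Borel thin set $B$ is hit with positive measure. Since $h_B<1$, the same is true for $B\cap\{h_B\leq p\}$ for some $p<1$, and then for a compact subset $K$ of it, by (P2). As $h_K\leq h_B$, we get~\eqref{eq:K}.

Write $T=T_K$, and let $T_n$ be the hitting time of the open $1/n$-neighbourhood of $K$. Since $x\notin K$, quasi-left continuity gives $T_n\uparrow T$ a.s. Thus $T$ is measurable with respect to $\bigvee_n\cF_{T_n}$, and $\E^x[e^{-T}|\cF_{T_n}]\to e^{-T}$ a.s. On $\{T_n<T\}$, this conditional expectation equals $e^{-T_n}h_K(X_{T_n})$. If $T<\infty$ and $X$ is continuous at $T$, then $T_n<T$ for every $n$, hence $h_K(X_{T_n})\to1$. On the other hand $X_T\in K$, so $h_K(X_T)\leq p$.
\end{proof}

The second lemma produces thin sets which are not polar.

\begin{lemma}\label{lem:packing}
Let $X$ be a L\'evy process, let $K_n$ be a decreasing sequence of compact sets with intersection $K$, and let $0<t_n<t_*$, with $t_n\to0$ and $|K_n|\geq c\,t_n$ for some $c>0$. Assume that, with positive $\PP^0$-probability,
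\begin{equation}\label{eq:avoid}
\inf_{t_n\leq t\leq t_*}\dist(X_t,K_n-K_n)>0\qquad\forall\,n\,.
\end{equation}
Then $K$ is thin and not essentially polar.
\end{lemma}
\begin{proof}
We work under $\PP^0$, and we call $\pi>0$ the probability of~\eqref{eq:avoid}. If $x\in K$ and~\eqref{eq:avoid} holds, then $x+X_t\notin K$ for $0<t\leq t_*$. By Blumenthal's $0$--$1$ law, and since $K$ is closed, $K$ is thin. In particular $|K|=0$, by (P3).

Let $J$ be the set of the times $t\in[0,t_*]$ such that the path $X_{t+\cdot}-X_t$ satisfies~\eqref{eq:avoid}, so that $\E^0|J|=\pi t_*$. Let $R$ be the closure of $X([0,t_*])$, which is compact. For every $x$, the set $\{t\in J:\,x+X_t\in K_n\}$ has diameter at most $t_n$, and it is empty unless $x\in K_n-R$. Integrating its measure with respect to $x$, we obtain
\[
|J|\,|K_n|\leq t_n\,|K_n-R|\,.
\]
The compact sets $K_n-R$ decrease to $K-R$, hence $|K-R|\geq c|J|$. Since $R\setminus X((0,t_*])$ is countable and $|K|=0$, this gives $\int\PP^x(T_K\leq t_*)\,dx\geq c\pi t_*>0$.
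\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We distinguish three cases.

\case{I}{The process is exceptional.}
This case is classical. We can assume that the drift is $2ve_1$ with $v>0$. By (P5), there is $t_*>0$ such that, with positive probability, $X_t\cdot e_1\geq vt$ for all $t\leq t_*$. Lemma~\ref{lem:packing} applies with $t_n=2^{-n}t_*$ and $K_n=[0,vt_n/2]\times[0,1]^{d-1}$. So there is a thin set which is not essentially polar, and (H) fails.

\case{II}{The process is not exceptional, and either $Q\neq0$ or $\nu$ is finite.}
If $Q\neq0$, then (M) forces $Q$ to be non-degenerate, because $\re\psi(\xi)=\frac12\xi\cdot Q\xi+o(|\xi|^2)$ at infinity. So (H) holds by (P6). If $Q=0$ and $\nu$ is finite, then $X$ stays at its starting point for a positive time. The only thin set is then the empty one, and again (H) holds.

\case{III}{The process is not exceptional, $Q=0$ and $\nu$ is infinite.}
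Assume that a semipolar set is not essentially polar, and let $K$ be given by Lemma~\ref{lem:reduction} with $\mu=\Leb$. The set $K$ is thin, so $|K|=0$. By the compensation formula and the invariance of $\Leb$, for $\PP^\mu$-a.e.\ path no jump lands in $K$. Thus $X$ is continuous at $T_K$ when this time is finite, and by Lemma~\ref{lem:reduction} the function $h_K(X_t)$ is discontinuous there. This happens on a set of paths of positive measure.

On the other hand, $h_K$ is integrable. Indeed, the function
\[
\phi(x)=\E^x\int_0^\infty e^{-t}\one_{K+B_1}(X_t)\,dt
\]
has integral $|K+B_1|$ and is larger than some $c>0$ in $K$, so $\phi\geq c\,h_K$ by the strong Markov property. Lemmas~\ref{lem:goodLevy} and~\ref{lem:twosides} then show that, for $\PP^\mu$-a.e.\ path, $h_K(X_t)$ is continuous at every $t>0$ at which $X$ is. This is a contradiction, so every semipolar set is essentially polar.

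By (P4), this gives (H) if there is a resolvent density. If $d=1$ and $\nu$ is unimodal, (M) holds by Remark~\ref{rem:M}, and in the present case the density exists, again by (P4).
\end{proof}

\begin{remark}
Glover and Rao~\cite{GR} proved that a standard process satisfies (H) after subordination by an independent subordinator which satisfies (H). By Theorem~\ref{thmA}, this applies to every subordinator without drift and with a non-increasing L\'evy density.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Assume that (H) fails, and let $K$ and $p$ be given by Lemma~\ref{lem:reduction} for some Dirac mass $\mu$. Since $K$ is thin, the Markov property at a small time shows that $K$ is hit with positive probability from some point $x_0\notin K$.

We first prove that $|K|=0$. If not, let $x$ be a point of density of $K$. By~\eqref{eq:K} and the strong Markov property, the time $S_m$ of the $m$-th visit to $K$ satisfies $\E^xe^{-S_m}\leq p^{m-1}$. So the expected number of visits in $(0,1]$ is finite. In particular $X_t\notin K$ for a.e.\ $t \in (0,1)$, and for $g=\one_K$ the compensation formula gives
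\[
\E^x\int_0^1\Gamma_g(X_t)\,dt=\E^x\int_0^1N(X_t,K-X_t)\,dt<\infty\,.
\]
By Lemma~\ref{lem:goodK}, $\E^x\int_0^1H(X_t,r)\,g_r(X_t)^2\,dt\to0$ along a sequence $r\to0$. For small $r$ we have $g_r\geq1/2$ in $B_r(x)$. Calling $\sigma_r$ the exit time from this ball, we deduce that
\[
I_r:=\E^x\int_0^{\sigma_r\wedge1}H(X_t,r)\,dt\to0
\]
along the sequence. Now $\PP^x(\sigma_r>1)\leq I_r$, since $H\geq1$. Moreover, let $f\geq0$ be as in~\eqref{eq:Lf}, with $f(x)=0$ and $f=1$ outside $B_r(x)$. Optional stopping gives $\PP^x(\sigma_r\leq1)\leq\E^xf(X_{\sigma_r\wedge1})\leq CI_r$. The two probabilities add up to $1$, so we have a contradiction.

Since $|K|=0$ and every $N(y,\cdot)$ is absolutely continuous, a.s.\ no jump lands in $K$. By Lemma~\ref{lem:reduction}, with positive $\PP^{x_0}$-probability $h_K(X_t)$ is discontinuous at a time at which $X$ is continuous. This is excluded by Lemmas~\ref{lem:energy}, \ref{lem:goodK} and~\ref{lem:twosides}. Hence (H) holds.

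It remains to check (S). In situation (ii), both $w_j(x)$ and $H(x,r_j)$ are comparable to $r_j^{-\alpha(x)}$. In situation (i), let $\tilde\nu$ be the image of $\nu$, restricted to $\{|z|\leq1\}$, under $z\mapsto|z|$. Consider the real L\'evy process with triplet $(\tilde b,0,\tilde\nu)$, where $\tilde b=-1$ if $\int t\,d\tilde\nu(t)=\infty$, and $\tilde b=\int t\,d\tilde\nu(t)$ otherwise. It is not exceptional, and the last term of its Pruitt function $\tilde H(r)$ is, in the two cases,
\[
\frac1r\bigg(1+\int_{r<|z|\leq1}|z|\,d\nu\bigg)\qquad\text{or}\qquad\frac1r\int_{|z|\leq r}|z|\,d\nu\,.
\]
Therefore $H(x,r)\leq C\tilde H(r)$ and $w_j(x)\geq c\,\tilde\nu(A_j)$ for every $x$, and (S) follows from Lemma~\ref{lem:series}.
\end{proof}

In the last proof, the position of the process locally determines the time. This mechanism appears in Fitzsimmons' infinite-dimensional example~\cite{Fi14} and in the work of Sun~\cite{Sun2}. Here each coordinate has good scales, but at every time scale one of the two moves almost uniformly.

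\begin{proof}[Proof of Theorem~\ref{thmC}]
For $n\geq1$ let $\eta_n=2^{-n-3}$, and define $v_1=1$ and $v_{n+1}=\eta_n^2v_n/6$. Given times $\tau_n$, to be chosen below, let $G^n$ be independent gamma subordinators with L\'evy densities
\[
\frac{\lambda_n}z\,e^{-\lambda_nz/v_n}\,,\qquad\text{where }\lambda_n=\frac{18}{\eta_n^3\,\tau_{n+1}}\,.
\]
Thus $G^n_1$ has mean $v_n$ and variance $v_n^2/\lambda_n$. We put $\tau_1=1$. Once $\tau_1,\dots,\tau_{n-1}$ are fixed, so are $G^1,\dots,G^{n-2}$, and by (P5) we can choose $0<\tau_n\leq\eta_{n-1}\tau_{n-1}$ such that
\begin{equation}\label{eq:early}
\PP\bigg(\sup_{0<t\leq\tau_n}\frac1t\sum_{m\leq n-2}G^m_t>\frac{\eta_nv_n}3\bigg)\leq\eta_n\,.
\end{equation}
We define $X=(X^1,X^2)$, with $X^1=\sum_{n\text{ odd}}G^n$ and $X^2=\sum_{n\text{ even}}G^n$. The coordinates are independent self-decomposable subordinators without drift, with absolutely continuous laws. Every projection $e\cdot X$ has finite variation, zero drift and a unimodal L\'evy measure. So it satisfies (H), by Theorem~\ref{thmA}.

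Let us show that $X$ fails (H). If $Y$ is an integrable L\'evy process, then $Y_t/t$ is a backward martingale. Since $\sum_{m>n}v_m\leq\eta_n^2v_n/3$, Doob's maximal inequalities in $L^2$ and in $L^1$ give
\[
\PP\bigg(\sup_{t\geq\tau_{n+1}/2}\Big|\frac{G^n_t}t-v_n\Big|>\frac{\eta_nv_n}3\bigg)\leq\eta_n\,,\qquad\PP\bigg(\sup_{t>0}\frac1t\sum_{m>n}G^m_t>\frac{\eta_nv_n}3\bigg)\leq\eta_n\,.
\]
Let $i(n)=1$ for $n$ odd and $i(n)=2$ for $n$ even, so that $G^{n-1}$ does not appear in $X^{i(n)}$. Recalling~\eqref{eq:early} and that $3\sum_n\eta_n<1$, with positive probability we have
\begin{equation}\label{eq:uniform}
\big|X^{i(n)}_t-v_nt\big|\leq\eta_nv_nt\qquad\forall\,n\geq1,\ \forall\,t\in[\tau_{n+1}/2,\tau_n]\,.
\end{equation}

We now build the thin set. Let
\[
a_n=v_n\tau_n\,,\qquad\ell_n=(1-4\eta_n)v_n\tau_{n+1}\,,\qquad s_n=(1-3\eta_n)\tau_n\,,
\]
and notice that $\ell_n\leq\eta_na_n$ and $a_{n+2}\leq\eta_n\ell_n$. Put $F_1=[0,\ell_1]$ and $F_2=[0,\ell_2]$, and let $F_{n+2}$ be the union of the intervals $[ma_{n+2},ma_{n+2}+\ell_{n+2}]$, $m\in\Z$, which are contained in $F_n$. Each component of $F_n$ contains at least $\ell_n/a_{n+2}-2$ of them, hence
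\[
|F_{n+2}|\geq(1-2\eta_n)(1-4\eta_{n+2})\,\frac{\tau_{n+3}}{\tau_{n+2}}\,|F_n|\,.
\]
For $n\geq2$, let $K_n$ be the product of $F_{n-1}$ and $F_n$, taking the odd index first. These compact sets decrease. Multiplying the above inequalities, and since $\sum_n\eta_n<\infty$, we get $|K_n|\geq c\,\tau_{n+1}\geq c\,s_{n+1}$ for some $c>0$.

If $j\leq n$, the coordinate $i(j)$ of any point of $K_n-K_n$ lies in $a_j\Z+[-\ell_j,\ell_j]$. On the other hand, if~\eqref{eq:uniform} holds and $t\in[s_{j+1},s_j]$, then
\[
\ell_j<(1-\eta_j)v_js_{j+1}\leq X^{i(j)}_t\leq(1+\eta_j)v_js_j<a_j-\ell_j\,.
\]
So~\eqref{eq:uniform} implies~\eqref{eq:avoid} with $t_n=s_{n+1}$ and $t_*=s_1$. By Lemma~\ref{lem:packing}, the set $\bigcap_nK_n$ is thin and not polar.
\end{proof}

\end{document}
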